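\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Sn}{S^{2n+1}}
\newcommand{\FYH}{(\mathbf{FYH})_\gamma}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Nodal solutions by direct minimization]{Nodal solutions of the fractional CR Yamabe equation by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krist\'aly's theorem that the equation $\mathcal L_\gamma u=|u|^{\frac{4\gamma}{Q-2\gamma}}u$ on the Heisenberg group $\Hn$, $Q=2n+2$, has $[\frac{n+1}{2}]$ sequences of sign-changing weak solutions with mutually different nodal properties. The proof applies to every $\gamma\in(0,Q/2)$ and gives infinitely many such sequences for every $n\geq1$. Each solution minimizes the Sobolev quotient among the functions on $\Sn$ that are constant on Hopf circles and odd under one rotation. A single elementary estimate for spherical harmonics shows both that the minimum is attained and that the energies are unbounded.
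\end{abstract}

\maketitle

\section{Introduction}

Conformally invariant equations have a critical nonlinearity, and their variational study must overcome a loss of compactness. On the Heisenberg group $\Hn$, $n\geq 1$, the conformally invariant operators are the CR fractional sub-Laplacians $\mathcal L_\gamma$; see Branson, Fontana and Morpurgo \cite{BFM} and Frank, Gonz\'alez, Monticelli and Tan \cite{FGMT}. This note concerns the associated \textit{fractional Yamabe problem}
\[
\left\{
\begin{array}{l}
\mathcal L_\gamma u=|u|^{\frac{4\gamma}{Q-2\gamma}}u\quad\text{on }\Hn,\\
u\in D^\gamma(\Hn),
\end{array}\right.
\tag*{$\FYH$}
\]
where $Q=2n+2$, $0<\gamma<Q/2$, and $D^\gamma(\Hn)$ is the energy space of \S\ref{sec-spaces}. Positive solutions are supplied by the extremals of the sharp Sobolev inequality, determined by Jerison and Lee \cite{JL} for $\gamma=1$ and by Frank and Lieb \cite{FL} in general.

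For $\gamma\in\bigcup_{k=1}^n[k,\frac{kQ}{Q-1})$, Krist\'aly \cite[Theorem 1.1]{K} proved that $\FYH$ has at least $[\frac{n+1}{2}]$ sequences of sign-changing weak solutions with mutually different nodal properties. We give a simpler proof of a stronger statement. For an integer $m\geq1$, consider the rotation
\[
\rho_m(z,t)=(e^{i\pi/m}z_1,z_2,\dots,z_n,t),\qquad (z,t)\in\Hn .
\]
The \textit{sign pattern} of $u:\Hn\to\mathbb R$ is the function $\sigma(u)=\sgn(u\circ\mathcal C^{-1})\in L^\infty(\Sn)$, where $\mathcal C$ is the Cayley transform.

\begin{theorem}\label{main}
Let $n\geq1$ and $0<\gamma<Q/2$. Problem $\FYH$ has infinitely many sequences $\{u_r^k\}_{k\geq1}$, $r=0,1,2,\dots$, of sign-changing weak solutions such that:
\begin{enumerate}
\item[{\rm(i)}] for each $r$, the energy of $u_r^k$ tends to infinity as $k\to\infty$;
\item[{\rm(ii)}] $u_r^k\circ\rho_{2^r}=-u_r^k$, whereas $u_s^k\circ\rho_{2^r}=u_s^k$ for all $s>r$;
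\item[{\rm(iii)}] if $(r,k)\neq(s,l)$, then $\sigma(u_r^k)\neq\pm\,\sigma(u_s^l)\circ g$ for every $g\in{\bf O}(2n+2)$.
\end{enumerate}
\end{theorem}

Since $\frac{nQ}{Q-1}<\frac Q2$, any $[\frac{n+1}{2}]$ of these sequences give Krist\'aly's theorem. In \cite{K} the nodal properties are distinguished by placing the sequences in symmetry classes any two of which share only the zero function. Property (ii) does the same, with other classes. Property (iii) says more: no two of our solutions, whether or not they belong to the same sequence, have congruent sign patterns.

Let us compare with the earlier proofs. Like ours, they follow Ding \cite{Ding} in passing to the sphere and imposing a symmetry there. For $\gamma=1$, Maalaoui and Martino \cite{MM} used the Reeb flow $\zeta\mapsto e^{i\theta}\zeta$, and Maalaoui, Martino and Tralli \cite{MMT} used further unitary groups. Krist\'aly iterates the compact embedding of \cite{MM} through integer orders, which causes his restriction on $\gamma$. He then combines the fountain theorem and symmetric criticality with a transitivity lemma for block subgroups of ${\bf U}(n+1)$. Guidi, Maalaoui and Martino \cite{GMM} later obtained infinitely many solutions for all $\gamma\in(0,Q/2)$, sign-changing for suitable groups. They use a minimax argument and a bubbling analysis of Palais--Smale sequences based on commutator estimates.

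We keep the circle action of \cite{MM}. Functions invariant under it contain only spherical harmonics of bidegree $(j,j)$, and counting these harmonics gives compactness in a few lines, by the standard dyadic Bernstein--Nikolskii argument. We then minimize once for each angle $\pi/m$, and sort the solutions into sequences by the largest power of $2$ dividing $m$. No minimax theorem, Palais--Smale analysis or transitivity lemma is needed, and no Sobolev inequality is assumed.

Forcing a change of sign by an odd symmetry is an idea of Bartsch and Willem \cite{BW}, and Clapp \cite{Clapp} used minimization in such classes for the Euclidean Yamabe equation. The symmetries closest to ours are those of Clapp, Pellacci and Pistoia \cite[Section 4]{CPP}, who combine a circle action with a sign-reversing rotation by $\pi/m$ for the Yamabe problem on a spherical cap. Rotations of order $2^k$ are used to produce a sequence of nodal solutions of a sublinear problem by Clapp, Salda\~na and Schiera \cite[Theorem 4.12]{CSS}.

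\medskip

\textit{Plan of the paper.} Section \ref{sec-prelim} lists the standard formulas that we use. Section \ref{sec-proof} contains the proof: the passage from $\Sn$ to $\Hn$ in \S\ref{sec-transfer}, the compactness estimate in \S\ref{sec-compact}, the minimization in \S\ref{sec-group}, and the choice of the sequences in \S\ref{sec-end}.

\section{Preliminaries}\label{sec-prelim}

The formulas of this section can be found in \cite[Section 1]{BFM}, with $d=2\gamma$. We put
\[
p=\frac{2Q}{Q-2\gamma},\qquad p'=\frac{2Q}{Q+2\gamma},
\]
so that the nonlinearity in $\FYH$ is $|u|^{p-2}u$ and $1-\frac2p=\frac{2\gamma}{Q}$. The letters $c,C$ denote positive constants depending only on $n$ and $\gamma$.

\subsection{Heisenberg groups and the Cayley transform}
The group $\Hn$ is $\mathbb C^n\times\mathbb R$ with the product $(z,t)\star(z',t')=(z+z',t+t'+2\operatorname{Im}z\cdot\overline{z'})$ and Lebesgue measure. The unit sphere $\Sn\subset\mathbb C^{n+1}$ carries its surface measure, and $\|\cdot\|_q$ is the norm of $L^q(\Sn)$. The Cayley transform
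\[
\mathcal C(z,t)=\left(\frac{2z}{1+|z|^2+it},\frac{1-|z|^2-it}{1+|z|^2+it}\right)
\]
is a diffeomorphism of $\Hn$ onto $\Sn\setminus\{(0,\dots,0,-1)\}$, and
\begin{equation}\label{change}
\int_{\Hn}\Lambda\,(F\circ\mathcal C)=2\int_{\Sn}F,\qquad\text{where}\quad
\Lambda(z,t)=\frac{2^{Q}}{((1+|z|^2)^2+t^2)^{n+1}}.
\end{equation}

\subsection{Spherical harmonics}
Let $\mathcal H_{j,k}$ consist of the restrictions to $\Sn$ of the harmonic polynomials of bidegree $(j,k)$ in $(\zeta,\overline\zeta)$. These spaces are ${\bf U}(n+1)$-invariant, their orthogonal sum is $L^2(\Sn)$, and
\begin{equation}\label{dim}
\dim\mathcal H_{j,j}=\frac{2j+n}{n}\binom{j+n-1}{j}^2\leq C(j+1)^{2n-1}.
\end{equation}
The orthogonal projection $P_{j,k}$ onto $\mathcal H_{j,k}$ has a smooth kernel, so it is defined on $L^1(\Sn)$. It commutes with the action of ${\bf U}(n+1)$. We write $P_j=P_{j,j}$. Since $\mathcal H_{j,j}$ is closed under conjugation, $P_j$ maps real functions to real functions.

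\subsection{Fractional Sobolev spaces}\label{sec-spaces}
The intertwining operator $\mathcal A_\gamma$ on $\Sn$ acts on $\mathcal H_{j,k}$ as multiplication by $\lambda_j\lambda_k$, where
\begin{equation}\label{eigen}
\lambda_j=\frac{\Gamma\big(j+\frac{Q+2\gamma}{4}\big)}{\Gamma\big(j+\frac{Q-2\gamma}{4}\big)},\qquad c(j+1)^\gamma\leq\lambda_j\leq C(j+1)^\gamma;
\end{equation}
the bounds follow from Stirling's formula. The Hilbert space $H^\gamma(\Sn)$, with inner product $(\cdot,\cdot)_\gamma$, consists of the real functions $U\in L^2(\Sn)$ for which
\[
\|U\|_\gamma^2=\sum_{j,k\geq0}\lambda_j\lambda_k\|P_{j,k}U\|_2^2<\infty .
\]

On $\Hn$, write $z=x+iy$, $T=\partial_t$ and $\mathcal L=-\frac14\sum_{j=1}^n\big((\partial_{x_j}+2y_jT)^2+(\partial_{y_j}-2x_jT)^2\big)$. The symmetric operator
\[
\mathcal L_\gamma=|2T|^\gamma\,\frac{\Gamma\big(\mathcal L|2T|^{-1}+\frac{1+\gamma}{2}\big)}{\Gamma\big(\mathcal L|2T|^{-1}+\frac{1-\gamma}{2}\big)}
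\]
satisfies the covariance identity
\begin{equation}\label{covariance}
\mathcal L_\gamma\big(\Lambda^{1/p}\,\Phi\circ\mathcal C\big)=\Lambda^{1/p'}(\mathcal A_\gamma\Phi)\circ\mathcal C,\qquad\Phi\in C^\infty(\Sn).
\end{equation}
Every $\varphi\in C_c^\infty(\Hn)$ has the form $\Lambda^{1/p}\,\Phi\circ\mathcal C$ with $\Phi$ smooth, so $\mathcal L_\gamma\varphi\in L^{p'}(\Hn)$. Hence, for $u\in L^p(\Hn)$, the distribution $\mathcal L_\gamma u:\varphi\mapsto\int u\,\mathcal L_\gamma\varphi$ is well defined.

As in \cite{K,GMM}, the space $D^\gamma(\Hn)$ consists of the real $u\in L^p(\Hn)$ with finite \textit{energy} $a_\gamma[u]=\int u\,\mathcal L_\gamma u$. Such a $u$ is a \textit{weak solution} of $\FYH$ if $\int v\,\mathcal L_\gamma u=\int|u|^{p-2}uv$ for all $v\in D^\gamma(\Hn)$. Our solutions will have $\mathcal L_\gamma u\in L^{p'}(\Hn)$, so these integrals converge absolutely.

\section{Proof of the main theorem}\label{sec-proof}

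\subsection{From $\Sn$ to $\Hn$}\label{sec-transfer}
We need only one direction of the usual correspondence between the two spaces.

\begin{proposition}\label{transfer}
Suppose that a real function $U\in L^p(\Sn)$ satisfies
\begin{equation}\label{FYS}
\mathcal A_\gamma U=|U|^{p-2}U\quad\text{on }\Sn
\end{equation}
in the sense of distributions. Then $u=\Lambda^{1/p}\,U\circ\mathcal C$ is a weak solution of $\FYH$, and $a_\gamma[u]=2\|U\|_p^p$.
\end{proposition}

\begin{proof}
By \eqref{change}, $\int_{\Hn}|u|^p=2\|U\|_p^p$. For $\varphi=\Lambda^{1/p}\,\Phi\circ\mathcal C\in C_c^\infty(\Hn)$, formulas \eqref{change} and \eqref{covariance} give
\[
\int_{\Hn}u\,\mathcal L_\gamma\varphi=2\int_{\Sn}U\mathcal A_\gamma\Phi=2\int_{\Sn}|U|^{p-2}U\Phi=\int_{\Hn}|u|^{p-2}u\varphi .
\]
Thus $\mathcal L_\gamma u=|u|^{p-2}u\in L^{p'}(\Hn)$. This identity can be integrated against any $v\in L^p(\Hn)$, and the choice $v=u$ gives $a_\gamma[u]=2\|U\|_p^p<\infty$.
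\end{proof}

\subsection{Compactness}\label{sec-compact}
Call $F\in L^1(\Sn)$ \textit{circular} if $F(e^{i\theta}\,\cdot)=F$ for all $\theta\in\mathbb R$. The substitution $\zeta\mapsto e^{i\theta}\zeta$ acts on $\mathcal H_{j,k}$ as multiplication by $e^{i(j-k)\theta}$, so
\begin{equation}\label{diagonal}
P_{j,k}F=0\qquad\text{if $F$ is circular and $j\neq k$.}
\end{equation}
Let $X$ be the closed subspace of circular functions in $H^\gamma(\Sn)$.

\begin{proposition}\label{compact}
For all $U\in X$ and all integers $N\geq1$,
\begin{equation}\label{tail}
\Big\|U-\sum_{j<N}P_jU\Big\|_p\leq CN^{-2\gamma/Q}\|U\|_\gamma .
\end{equation}
Consequently, $X$ is compactly embedded in $L^p(\Sn)$.
\end{proposition}

\begin{proof}
Let $\{Y_l\}$ be an $L^2$-orthonormal basis of $E=\bigoplus_{N\leq j<2N}\mathcal H_{j,j}$. The function $\sum_l|Y_l|^2$ does not depend on the basis. It is therefore ${\bf U}(n+1)$-invariant, hence constant. By integration its value is $\dim E/|\Sn|$, which is at most $CN^{2n}$ by \eqref{dim}. The Cauchy--Schwarz inequality gives $\|F\|_\infty\leq CN^n\|F\|_2$ for all $F\in E$.

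Take $F=\sum_{N\leq j<2N}P_jU$. By \eqref{eigen} we have $\|F\|_2\leq CN^{-\gamma}\|U\|_\gamma$, and so
\[
\|F\|_p\leq\|F\|_\infty^{1-2/p}\|F\|_2^{2/p}\leq CN^{2n\gamma/Q}\|F\|_2\leq CN^{-2\gamma/Q}\|U\|_\gamma ,
\]
because $2n=Q-2$. By \eqref{diagonal}, $U=\sum_jP_jU$. Summing the last estimate over $N,2N,4N,\dots$ therefore proves \eqref{tail}. In particular, the inclusion $X\to L^p(\Sn)$ is a norm limit of operators of finite rank, hence compact.
\end{proof}

\begin{remark}
Every group ${\bf U}(n_1)\times\dots\times{\bf U}(n_k)$ with $n_1+\dots+n_k=n+1$ contains the scalars $e^{i\theta}$, so its invariant functions are circular. Thus Proposition \ref{compact} extends the compact embedding of \cite[Proposition 3.2]{K} to all $\gamma\in(0,Q/2)$, which answers the question in \cite[Remark 3.2]{K}.
\end{remark}

\subsection{Functions odd under a rotation}\label{sec-group}
For an integer $m\geq1$, set
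\[
R_m\zeta=(e^{i\pi/m}\zeta_1,\zeta_2,\dots,\zeta_{n+1}),\qquad X_m=\{U\in X:\ U\circ R_m=-U\}.
\]
The closed subspace $X_m$ is nonzero, since it contains $\operatorname{Re}\big((\zeta_1\overline{\zeta_2})^m\big)$. Its elements have no low frequencies:

\begin{lemma}\label{low}
If $F\in L^2(\Sn)$ and $F\circ R_m=-F$, then $\int_{\Sn}F\,\zeta^\alpha\overline\zeta{}^{\beta}=0$ for all multi-indices $\alpha,\beta$ with $\alpha_1,\beta_1<m$. In particular, $P_jF=0$ for $j<m$.
\end{lemma}

\begin{proof}
The substitution $\zeta\mapsto R_m\zeta$ shows that the integral equals $-e^{i\pi(\alpha_1-\beta_1)/m}$ times itself. This factor is not $1$, because $|\alpha_1-\beta_1|<m$.
\end{proof}

\begin{proposition}\label{exist}
For every $m\geq1$, equation \eqref{FYS} has a solution $U_m\in X_m$ with $\|U_m\|_p^p\geq cm^2$.
\end{proposition}

\begin{proof}
The closed unit ball of $X_m$ is weakly compact, so by Proposition \ref{compact} the norm $\|\cdot\|_p$ attains its maximum on it. Equivalently, some $U$ minimizes the quotient $\|U\|_\gamma/\|U\|_p$ on $X_m\setminus\{0\}$. As $p>2$, we may scale $U$ so that $\|U\|_\gamma^2=\|U\|_p^p$. With $F=|U|^{p-2}U\in L^{p'}(\Sn)$, the vanishing of the first variation then reads
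\[
(U,V)_\gamma=\int_{\Sn}FV\qquad\text{for all }V\in X_m .
\]
Both $U$ and $F$ are real, circular and odd under $R_m$. Hence $V_j=\lambda_j^2P_jU-P_jF$ belongs to $X_m\cap\mathcal H_{j,j}$, and
\[
\|V_j\|_2^2=(U,V_j)_\gamma-\int_{\Sn}FV_j=0 .
\]
Together with \eqref{diagonal}, this gives $\lambda_j\lambda_kP_{j,k}U=P_{j,k}F$ for all $j,k$. The distributions $\mathcal A_\gamma U$ and $F$ thus have the same expansion in spherical harmonics, which proves \eqref{FYS}.

Finally, Lemma \ref{low} and \eqref{tail} with $N=m$ give
\[
\|U\|_\gamma^{2/p}=\|U\|_p\leq Cm^{-2\gamma/Q}\|U\|_\gamma .
\]
Since $1-\frac2p=\frac{2\gamma}Q$, we get $\|U\|_\gamma\geq cm$. So $U_m=U$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec-end}
By Propositions \ref{transfer} and \ref{exist}, $u_m=\Lambda^{1/p}\,U_m\circ\mathcal C$ is a weak solution of $\FYH$ with $a_\gamma[u_m]\geq cm^2$. Since $\mathcal C\circ\rho_m=R_m\circ\mathcal C$ and $\Lambda\circ\rho_m=\Lambda$, we have $u_m\circ\rho_m=-u_m$. As $u_m\neq0$, it changes sign.

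Let $d(m)$ be the least degree of a polynomial on $\mathbb R^{2n+2}$ that is not orthogonal in $L^2(\Sn)$ to $\sigma(u_m)=\sgn U_m$. This number is finite because polynomials are dense. Lemma \ref{low}, applied to $\sgn U_m$, gives $d(m)\geq m$.

Fix a list $r_1,r_2,\dots$ in which every nonnegative integer occurs infinitely often. Choose successively odd multiples $m_\nu$ of $2^{r_\nu}$ with $m_{\nu+1}>d(m_\nu)$. Then
\begin{equation}\label{chain}
m_1\leq d(m_1)<m_2\leq d(m_2)<\cdots .
\end{equation}
Let $\{u_r^k\}_{k\geq1}$ consist of the solutions $u_{m_\nu}$ with $r_\nu=r$, in increasing order of $\nu$. We check the three properties.

(i) This follows from $a_\gamma[u_m]\geq cm^2$ and $m_\nu\to\infty$.

(ii) If $u_r^k=u_m$, then $m=2^rq$ with $q$ odd. Hence $\rho_{2^r}=\rho_m^{\,q}$ reverses the sign of $u_r^k$. If $s>r$, then $\rho_{2^r}$ is an even power of $\rho_{2^s}$, so it leaves $u_s^k$ unchanged.

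(iii) Orthogonal maps preserve the surface measure and the degree of a polynomial. Hence $\sigma(u_{m_\mu})=\pm\,\sigma(u_{m_\nu})\circ g$ with $g\in{\bf O}(2n+2)$ implies $d(m_\mu)=d(m_\nu)$, and \eqref{chain} forces $\mu=\nu$. \hfill$\square$

\end{document}
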